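\documentclass[10pt]{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\DD}{{\Delta}}
\newcommand{\EE}{{\mathcal E}}
\newcommand{\cpc}{\operatorname{Cap}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}
\title{Sharp bounds and blow-up rates for the capacity of shrinking condensers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study plane condensers whose plates are a closed subset of the unit circle and a concentric disc.
Given the capacity for one radius of the disc, we find the exact set of its possible values for any other
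radius. This proves a conjecture of Arcozzi. We also determine the rates at which the capacity can blow up
as the plates approach each other: within a factor of two in general, and asymptotically for regularly
varying rates.
\end{abstract}

\section{Introduction}
Let $\DD$ be the unit disc, $\TT$ the unit circle and $E\subseteq\TT$ a closed set. For $0<r<1$, the
condenser with plates $E$ and $\{|z|\le r\}$ has \emph{capacity}
$$
\cpc(E,r)=\inf\left\{\|\nabla u\|_{L^2(\DD)}^2:\ u\ge1\ \mbox{on}\ E,\ \ u=0\ \mbox{on}\ \{|z|\le r\}\right\}.
$$
We take $u$ Lipschitz on $\overline\DD$. As is well known, prescribing only the radial limits of $u$ on $E$
gives the same infimum. Following \cite{Ar}, we put $\cpc(E)=\cpc(E,1/2)$. The largest possible value is
$c_0=\cpc(\TT)=2\pi/\log2$.

Arcozzi \cite{Ar} studied $\cpc(E,r)$ as $r\to1$ by comparing it with a capacity on the dyadic tree.
His Theorem 1 says that $\cpc(E,r)\to\infty$ if $\cpc(E)>0$. His Theorem 2 says that the divergence is
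not uniform in $E$: for small $\epsilon$, the infimum of $\cpc(E,r)$ over the sets with $\cpc(E)=\epsilon$
stays bounded as $r\to1$. On the tree he computed the corresponding infimum for every $\epsilon$, and his
Conjecture 3 predicts that in the disc
\begin{equation}\label{conj}
\inf\left\{\cpc(E,r):\ \cpc(E)=c_0-\delta\right\}\approx\frac{c_0-\delta}{1-r+\delta},\qquad \tfrac12\le r<1.
\end{equation}
(In \cite{Ar} the denominator is printed as $r+\delta$. Both the case $\delta=0$ and the tree formula show
that the distance between the plates is meant.) The comparison with the tree loses a constant factor,
so it gives no information on $\delta$ when $\delta$ is small.

Related questions have been studied for the capacity of a compact set in $\RR^n$ relative to its
$t$-neighbourhood. V\"ais\"al\"a \cite{V} proved that this capacity, if positive, blows up as $t\to0$.
Heikkala \cite{He} showed that the blow-up can be arbitrarily slow, and Lehrb\"ack \cite{Le} gave bounds
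in terms of Minkowski and Hausdorff contents. For pairs of parallel circular arcs, an asymptotic formula
is in \cite{Karp}.

\medskip

Our first result says exactly what the capacity at one radius implies about the capacity at another.

\begin{theorem}\label{range}
Let $\rho\ne r$ be in $(0,1)$, let $0<\epsilon<\cpc(\TT,\rho)$, and let $J$ be a closed arc with
$\cpc(J,\rho)=\epsilon$. Put
$$
B=\left(\frac1\epsilon+\frac1{2\pi}\log\frac\rho r\right)^{-1}.
$$
As $E$ runs over the closed subsets of $\TT$ with $\cpc(E,\rho)=\epsilon$, the values of $\cpc(E,r)$ fill
exactly the interval
$$
\big(B,\ \cpc(J,r)\big]\quad\mbox{if}\ r>\rho,\qquad\qquad \big[\cpc(J,r),\ B\big)\quad\mbox{if}\ r<\rho.
$$
The value $\cpc(J,r)$ is taken if and only if $E$ is the union of a rotation of $J$ and a set of zero capacity.
\end{theorem}

\begin{corollary}\label{conjecture}
Let $0\le\delta<c_0$, $\epsilon=c_0-\delta$ and $1/2\le r<1$. Then
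\begin{equation}\label{exact}
\inf\left\{\cpc(E,r):\ \cpc(E)=\epsilon\right\}=\frac{c_0\,\epsilon}{\delta+\epsilon\log_2(1/r)}.
\end{equation}
In particular, (\ref{conj}) is true. Moreover, for all $\epsilon\in(0,c_0)$ and $r\in(0,1)$ there is a closed set $E$ with
$\cpc(E)=\epsilon$ and $\cpc(E,r)\le c_0\epsilon/(c_0-\epsilon)$, and no smaller constant works for all $r$.
\end{corollary}

The last statement is Theorem 2 of \cite{Ar} for the whole range of $\epsilon$, with the best constant.
In it the set depends on $r$. Our second result concerns a fixed set, and it turns Theorem 1 of \cite{Ar} into a
description of all the possible rates. We use the variable $t=\log(1/r)$, which is asymptotic to the
distance between the plates. For $0<\epsilon<c_0$, let $\ell(\epsilon)$ be the length of an arc $J$ with
$\cpc(J)=\epsilon$. We call $\varphi:(0,1]\to(0,\infty)$ an \emph{$\epsilon$-rate} if
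\begin{itemize}
\item $\varphi$ is nonincreasing and unbounded;
\item $t\varphi(t)$ is nondecreasing, and $\lim_{t\to0}t\varphi(t)\le\ell(\epsilon)$.
\end{itemize}
Recall that $\varphi$ is \emph{regularly varying} at $0$ if, for some $\beta$ and all $\lambda>0$,
$\varphi(\lambda t)/\varphi(t)\to\lambda^{-\beta}$ as $t\to0$. By a \emph{Stieltjes function} we mean a
convergent integral $\int_{[0,\infty)}(t+a)^{-1}d\sigma(a)$, $t>0$, where $\sigma$ is a positive measure.

\begin{theorem}\label{rates}
Let $0<\epsilon<c_0$.
\begin{itemize}
\item[(i)] If $E\subset\TT$ is closed and $\cpc(E)=\epsilon$, then $t\mapsto\cpc(E,e^{-t})$ is an $\epsilon$-rate.
\item[(ii)] For every $\epsilon$-rate $\varphi$ there is a closed set $E\subset\TT$ with $\cpc(E)=\epsilon$ and
$$
\frac12\le\liminf_{t\to0}\frac{\cpc(E,e^{-t})}{\varphi(t)}\le\limsup_{t\to0}\frac{\cpc(E,e^{-t})}{\varphi(t)}\le2.
$$
\item[(iii)] If the $\epsilon$-rate $\varphi$ is regularly varying at $0$, or is a Stieltjes function, then $E$ can be
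chosen so that the quotient tends to $1$.
\end{itemize}
\end{theorem}

For instance, given $c>0$ and $0<\beta<1$, each of the functions
$$
\frac{c}{(1-r)\log\frac1{1-r}},\qquad \frac{c}{(1-r)^{\beta}},\qquad c\log\log\log\frac1{1-r}
$$
is asymptotic to $\cpc(E,r)$ for some $E$, and $\cpc(E)$ can be prescribed in $(0,c_0)$.
We will show by an example that the conclusion of (iii) fails for some $\epsilon$-rates. We do not have a
description up to a factor $1+o(1)$ that covers all irregular rates, and we do not claim that the
constants in (ii) are best possible.

In Section \ref{seccyl} we pass to a cylinder of height $t$, where the reciprocal of the capacity is an energy
with explicit Fourier coefficients. The inequality involving $B$ is then an instance of Gr\"otzsch's
classical composition law \cite[Ch.~4]{Ah}. Its sharpness comes from evenly spread sets, as on the tree in \cite{Ar}.
The bound by the arc lies deeper. We compare the $t$-derivatives of two energies at the heights where the energies agree.
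This scheme is due to Clark and Laugesen \cite{CL}. They used it in insulated strips to reduce a conjecture of
P\'olya and Szeg\H{o} to an inequality between derivatives, and they compared the potentials by means of
Baernstein's star function \cite{Ba}. (For a later proof of that conjecture, see \cite{De}.) On our
cylinder the derivative is the squared $L^2$ norm of a boundary flux. We control it with the star function and
Hopf's lemma; a similar combination appears in \cite{BLP}.

In Section \ref{secres} we prove Theorem \ref{rates}. It is a familiar fact in homogenization \cite{MK}
that a fine periodic array of small plates acts like a layer of resistors. We construct arrays for which the
error is controlled at all scales at once, and we connect infinitely many of them in parallel.

\section{Capacities on cylinders}\label{seccyl}

\paragraph{Cylinders.}
We identify $\TT$ with $\RR/2\pi\ZZ$ and write $|E|$ for the length of $E$. The map
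$(x,y)\mapsto e^{-y+ix}$ preserves Dirichlet integrals. Hence $C_t(E):=\cpc(E,e^{-t})$ is the infimum of
$\iint|\nabla u|^2$ over the Lipschitz functions on $\TT\times[0,t]$ with $u\ge1$ on $E\times\{0\}$ and $u=0$ on
$\TT\times\{t\}$. We call such functions \emph{admissible}. Set
$$
M_t(E)=\frac{2\pi}{C_t(E)},\qquad D_t(E)=M_t(E)-t.
$$
Then $M_t(\TT)=t$, so $D_t(E)\ge0$.

After reflection in $y=0$, $2C_t(E)$ is the capacity of $E\times\{0\}$ relative to
$\Omega_t=\TT\times(-t,t)$. The Green function of $\Omega_t$, restricted to the middle circle, is a multiple of
$$
G_t(x)=\sum_{n\in\ZZ}\frac{\tanh nt}{n}\,e^{inx}=2\sum_{j\in\ZZ}\log\coth\frac{\pi|x+2\pi j|}{4t}.
$$
Here and below, terms with $n=0$ are defined by continuity in $n$. The second expression gives
\begin{equation}\label{kernel}
G_t(x)\ge2\log^+\frac t{|x|},\qquad\quad G_1(x)\le2\log\frac1{|x|}+\mbox{const}\quad(|x|\le1).
\end{equation}
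A probability measure $\mu$ on $\TT$, with $\hat\mu(n)=\int e^{-inx}d\mu$, has \emph{energy}
\begin{equation}\label{energy}
\EE_t(\mu)=\iint G_t(x-x')\,d\mu(x)\,d\mu(x')=\sum_{n\in\ZZ}\frac{\tanh nt}{n}\,|\hat\mu(n)|^2.
\end{equation}

\paragraph{Cylinder capacities.}
We use the following classical facts on Green capacity; see \cite{Bag} and \cite[Ch.~II]{ST}.
\begin{itemize}
\item[(a)] $C_t$ is monotone and subadditive, and the capacity of an arc tends to $0$ with its length.
In particular, for closed $E$ and $F$, the function $x\mapsto C_t(E\cup(F\cap[-x,x]))$ is continuous on $[0,\pi]$.
\item[(b)] $M_t(E)$ is the minimum of $\EE_t(\mu)$ over the probability measures on $E$. The sets of
zero capacity are the same for all $t$; they have zero length and are null for every measure of finite energy.
If $C_t(E)>0$, the minimizer is unique. It is called the \emph{equilibrium measure}.
\item[(c)] The Green potential of the equilibrium measure $\mu$,
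\begin{equation}\label{potential}
U(x,y)=\sum_{n\in\ZZ}\hat\mu(n)\,\frac{\sinh n(t-|y|)}{n\cosh nt}\,e^{inx},
\end{equation}
is superharmonic in $\Omega_t$ and harmonic off $\supp\mu\times\{0\}$. One has $0\le U\le M_t(E)$, and
$U=M_t(E)$ on $E\times\{0\}$ outside a set of zero capacity.
\item[(d)] If $F\subseteq E$ are closed and $0<C_t(F)=C_t(E)$, then $E\setminus F$ has zero capacity.
(The two sets have the same equilibrium measure, and $U<M_t(E)$ off $F\times\{0\}$ by the maximum principle.)
\end{itemize}
By (a) and (d), each value in $(0,C_t(\TT))$ is the capacity of an arc, which is unique up to rotation.

\begin{lemma}\label{basic}
Let $E\ne\TT$ be closed and have positive capacity.
\begin{itemize}
\item[(i)] $D_t(E)$ is strictly increasing in $t$, $M_t(E)/t$ is nonincreasing, and $M_t(E)\to0$ as $t\to0$.
\item[(ii)] If $E$ is invariant under rotation by $2\pi/N$, where $N\ge1$ is an integer, then
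$$
D_t(E)\ge\tanh(Nt)\,D_s(E)\qquad\mbox{for all}\ s,t>0.
$$
\end{itemize}
\end{lemma}
\begin{proof}
Let $\mu_t$ be the equilibrium measure at height $t$. The term $n=0$ in (\ref{energy}) equals $t$.
Since $E\ne\TT$, the measure $\mu_s$ is not uniform, so $\hat\mu_s(n)\ne0$ for some $n\ne0$. Thus, for $t<s$,
$$
D_t(E)\le\EE_t(\mu_s)-t<\EE_s(\mu_s)-s=D_s(E).
$$
Each function $\tanh(nt)/(nt)$ is nonincreasing in $t$, hence so is $M_t(E)/t$. By dominated convergence,
$M_t(E)\le\EE_t(\mu_1)\to0$ as $t\to0$.

In (ii), uniqueness makes $\mu_t$ invariant under the rotation, so $\hat\mu_t(n)=0$ for $0<|n|<N$. For $|n|\ge N$ we have
$\tanh|n|t\ge\tanh(Nt)\tanh|n|s$. Therefore
$D_t(E)\ge\tanh(Nt)(\EE_s(\mu_t)-s)\ge\tanh(Nt)D_s(E)$.
\end{proof}

Note that (i) already contains the blow-up theorem of \cite{Ar}.

\paragraph{Arcs are extremal.}
For a probability measure $\mu$, put
$$
p_\mu(x)=\sum_{n\in\ZZ}\frac{\hat\mu(n)}{\cosh nt}\,e^{inx},\qquad
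Q_t(\mu)=\frac1{2\pi}\int_\TT p_\mu^2\,dx=\sum_{n\in\ZZ}\frac{|\hat\mu(n)|^2}{\cosh^2nt}.
$$
The function $p_\mu$ is the flux $-\partial_yU$ of the potential (\ref{potential}) through the circle $y=t$.

\begin{lemma}\label{derivative}
If $E$ has positive capacity, then $M_t(E)$ is differentiable in $t$, with derivative $Q_t(\mu_t)$, where
$\mu_t$ is the equilibrium measure of $E$ at height $t$.
\end{lemma}
\begin{proof}
If $\mu$ has finite energy, then $\EE_s(\mu)-\EE_t(\mu)=\int_t^sQ_\tau(\mu)\,d\tau$. By minimality,
\begin{equation}\label{envelope}
\int_t^sQ_\tau(\mu_s)\,d\tau\le M_s(E)-M_t(E)\le\int_t^sQ_\tau(\mu_t)\,d\tau.
\end{equation}
The function $Q_\tau(\mu)$ is jointly continuous in $\tau>0$ and $\mu$ (in the weak$^*$ topology), and it is bounded uniformly
in $\mu$ for $\tau$ near $t$. Hence $M_s(E)\to M_t(E)$ and $\EE_t(\mu_s)\to M_t(E)$ as $s\to t$.
Since $\EE_t$ is lower semicontinuous and has a unique minimizer, $\mu_s\to\mu_t$. Now divide (\ref{envelope}) by $s-t$ and
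let $s\to t$.
\end{proof}

For a real $f\in L^1(\TT)$ and $0\le\theta\le\pi$, let
$$
f^*(\theta)=\sup_{|A|=2\theta}\int_Af\,dx.
$$
Equivalently, $f^*(\theta)=2\int_0^\theta f^\#$, where $f^\#$ is the symmetric decreasing rearrangement of $f$.
For a function $u(x,y)$, we form $u^*(\theta,y)$ for each fixed $y$. Baernstein's theorem \cite[Theorem A]{Ba}, in our
coordinates, says that \emph{if $u$ is subharmonic in $\Omega_t$, then $u^*$ is subharmonic in
$(0,\pi)\times(-t,t)$.}

\begin{lemma}\label{star}
Let $J=[-\alpha,\alpha]$ with $0<\alpha<\pi$, and let $E$ be closed with $M_t(E)=M_t(J)$. Let $\mu$ and $\nu$ be the
equilibrium measures of $E$ and $J$ at height $t$. Then either $Q_t(\mu)<Q_t(\nu)$, or $E$ is the union of a rotation
of $J$ and a set of zero capacity.
\end{lemma}
\begin{proof}
Write $M=M_t(J)$. Let $U$ and $V$ be the potentials of $\mu$ and $\nu$, and put $u=M-U$ and $v=M-V$. By (c), these are nonnegative
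subharmonic functions in $\Omega_t$. By (\ref{potential}), they depend continuously on $y\in[-t,t]$ as elements of
$L^2(\TT)$, they equal $M$ for $y=\pm t$, and
\begin{equation}\label{means}
\int_\TT u(x,y)\,dx=\int_\TT v(x,y)\,dx=2\pi(M-t+|y|).
\end{equation}
Define
$$
w(\theta,y)=\int_{\pi-\theta}^{\pi+\theta}v(x,y)\,dx.
$$
Both $u^*$ and $w$ are continuous on the rectangle $\Pi=[0,\pi]\times[-t,t]$. They agree on $\partial\Pi$, by (\ref{means}) and
the values at $y=\pm t$.

Consider the slit $\Sigma=[\pi-\alpha,\pi]\times\{0\}$. At an interior point of $\Pi$ outside $\Sigma$, the
segment of integration misses $J\times\{0\}$. So $\Delta w=\int_{\pi-\theta}^{\pi+\theta}\Delta v\,dx=0$ there.
On $\Sigma$ we use that $v(\cdot,0)=0$ a.e.\ on $J$ and that $u\ge0$:
$$
w(\theta,0)=\int_\TT v(x,0)\,dx=\int_\TT u(x,0)\,dx\ge u^*(\theta,0).
$$
Baernstein's theorem and the maximum principle now give $u^*\le w$ on $\Pi$. The same argument applies to $v$ in place of $u$,
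so $v^*=w$. In $\Pi^+=(0,\pi)\times(0,t)$ the function $u^*-v^*$ is therefore subharmonic and nonpositive. It is either
negative everywhere or identically zero.

\smallskip
\noindent\emph{Case 1: $u^*<v^*$ in $\Pi^+$.}
As $y\to t$, we have $u=M-(t-y)p_\mu+O((t-y)^3)$ uniformly in $x$. Hence
$$
u^*(\theta,y)=2\theta M+(t-y)(-p_\mu)^*(\theta)+O((t-y)^3),
$$
and similarly for $v^*$. Hopf's lemma, applied to $u^*-v^*$ on the side $y=t$, gives
$(-p_\mu)^*(\theta)<(-p_\nu)^*(\theta)$ for $0<\theta<\pi$.

Let $f=(-p_\mu)^\#$, $g=(-p_\nu)^\#$ and $H(\theta)=\int_0^\theta(g-f)$. Then $H>0$ on $(0,\pi)$. Also $H(0)=H(\pi)=0$,
because $p_\mu$ and $p_\nu$ have the same mean. The functions $f$ and $g$ are continuous and nonincreasing on $[0,\pi]$.
They are not both constant, since otherwise $H$ would vanish identically. Integrating by parts,
$$
\pi\big(Q_t(\nu)-Q_t(\mu)\big)=\int_0^\pi(g-f)(g+f)\,d\theta=-\int_0^\pi H\,d(f+g)>0.
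$$

\smallskip
\noindent\emph{Case 2: $u^*=v^*$ in $\Pi^+$.}
For $0<y<t$, the functions $u(\cdot,y)$ and $v(\cdot,y)$ have the same rearrangement, and so the same $L^2$ norm.
By (\ref{potential}),
$$
\sum_{n\ge1}\frac{|\hat\mu(n)|^2-|\hat\nu(n)|^2}{n^2\cosh^2nt}\,\sinh^2nz=0\qquad(0<z<t).
$$
The series is holomorphic for $|\mathrm{Re}\,z|<t$, so it vanishes on the imaginary axis. There it is an absolutely convergent
Fourier series. Hence $|\hat\mu(n)|=|\hat\nu(n)|$ for all $n$.

Rotate $E$ so that $\hat\mu(1)=\hat\nu(1)$, and fix $y\in(0,t)$. Since $1-\cos x=\int_{|x-\pi|}^\pi\sin\theta\,d\theta$ on $[0,2\pi]$,
$$
0=\int_0^{2\pi}(v-u)(1-\cos x)\,dx
=\int_0^\pi\left(w(\theta,y)-\int_{\pi-\theta}^{\pi+\theta}u(x,y)\,dx\right)\sin\theta\,d\theta.
$$
The bracket is nonnegative because $w=u^*$, so it vanishes for all $\theta$. Differentiating in $\theta$, we see that $v(\cdot,y)$,
which is even about $\pi$, is the even part of $u(\cdot,y)$ about $\pi$. The two functions have the same $L^2$ norm,
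so they are equal. Thus $\mu=\nu$.

The set $\supp\nu\subseteq E\cap J$ has the same capacity as $E$ and $J$. By (d), $J\setminus\supp\nu$ has zero
capacity; being relatively open in $J$, it is empty. So $J\subseteq E$, and $E\setminus J$ has zero capacity, again by (d).
\end{proof}

\paragraph{Theorem \ref{range} on cylinders.}

\begin{theorem}\label{rangeC}
Let $s\ne t$ be positive, let $s<M<\infty$, and let $J$ be an arc with $M_s(J)=M$. The values of $M_t(E)$, for closed $E$ with
$M_s(E)=M$, form the interval
$$
\big[M_t(J),\ M-s+t\big)\quad\mbox{if}\ t<s,\qquad\qquad\big(M-s+t,\ M_t(J)\big]\quad\mbox{if}\ t>s.
$$
The value $M_t(J)$ is taken exactly when $E$ is the union of a rotation of $J$ and a set of zero capacity.
\end{theorem}
\begin{proof}
The strict bound by $M-s+t$ is Lemma \ref{basic}(i). If $E$ is a rotation of $J$ together with a set of zero capacity, then
$M_t(E)=M_t(J)$ by (b). Otherwise, Lemmas \ref{derivative} and \ref{star} show that the differentiable function
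$\tau\mapsto M_\tau(E)-M_\tau(J)$ has negative derivative at each of its zeros. Such a function has at most one zero. It
vanishes at $s$, so it is positive on $(0,s)$ and negative on $(s,\infty)$.

It remains to show that every value in the interval occurs. Fix $N\ge1$ and consider the sets
$$
E(d,b)=\bigcup_{j=0}^{N-1}[jd,\,jd+b]\subseteq\TT,\qquad 0\le d\le\frac{2\pi}N,\quad0\le b\le2\pi.
$$
By (a), their capacities are jointly continuous in $(d,b)$. By (d), $C_s(E(d,b))$ increases strictly with $b$, starting from $0$, until
the set becomes $\TT$. So there is a unique $b(d)$ with $M_s(E(d,b(d)))=M$, and it depends continuously on $d$.
For $d=0$ we get a rotation of $J$. For $d=2\pi/N$ we get a set $E_N$ that is invariant under rotation by $2\pi/N$. Hence
all values between $M_t(J)$ and $M_t(E_N)$ occur. Lemma \ref{basic}(ii) gives
$$
(M-s)\tanh Nt\le D_t(E_N)\le\frac{M-s}{\tanh Ns},
$$
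so $M_t(E_N)\to M-s+t$ as $N\to\infty$.
\end{proof}

\section{Closed sets vs.\ networks of resistors}\label{secres}
A rectangle of base $m$ and height $t+a$ has conductance $m/(t+a)$, and conductances in parallel add up.
A Stieltjes function is thus the conductance of an ideal parallel network. We show that every such network is
asymptotically realized by a closed set, subject only to the restrictions in Theorem \ref{rates}(i).

\begin{theorem}\label{stieltjes}
Let $0<\epsilon<c_0$, and let $\varphi(t)=\int(t+a)^{-1}d\sigma(a)$ be an unbounded Stieltjes function with
$\sigma(\{0\})\le\ell(\epsilon)$. Then there is a closed set $E\subset\TT$ with $\cpc(E)=\epsilon$ and
$C_t(E)/\varphi(t)\to1$ as $t\to0$.
\end{theorem}

\paragraph{Sets with slow blow-up.}
The first ingredient is a Cantor set, whose energy we estimate in the classical way (compare \cite[\S IV]{Ca}). It is important that the
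constant below does not depend on $\eta$.

\begin{lemma}\label{slow}
There is an absolute constant $K$ with the following property. If $A\ge1$ and $\eta:(0,\infty)\to[0,A]$ is nondecreasing with
$\eta(0+)=0$, then there is a closed set $F=-F\subset\TT$ such that
$$
M_1(F)\le KA\qquad\mbox{and}\qquad M_\tau(F)\ge\eta(\tau)\quad\mbox{for all}\ \tau>0.
$$
\end{lemma}
\begin{proof}
Choose integers $1\le k_1<k_2<\dots$ with $\eta(2^{-k_i})\le2^{-i}A$, and put $L_i=\lceil A\rceil2^{k_i-i+2}$.
Let $F_0\subset[0,1]$ be the compact set of numbers that have a binary expansion of the following form: $k_1$ free digits,
then $L_1$ zeros, then $k_2-k_1$ free digits, then $L_2$ zeros, and so on. Put $F=F_0\cup(-F_0)$.

For each $i$, we can split $F$ into $2^{k_i+1}$ disjoint Borel pieces $X_j$ of diameter at most $2^{-k_i-L_i}$.
Let $\tau\ge2^{-k_i}$ and let $\mu$ be a probability measure on $F$. By (\ref{kernel}) and the Cauchy--Schwarz inequality,
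$$
\EE_\tau(\mu)\ge2L_i\log2\sum_j\mu(X_j)^2\ge2^{-k_i}L_i\log2\ge2^{1-i}A.
$$
If $i$ is the least index with $\tau\ge2^{-k_i}$, then $\eta(\tau)\le2^{1-i}A$. This proves the lower bound.

For the upper bound, let $\mu$ be the law on $F_0$ under which the free digits are independent and fair.
Let $n_j$ be the number of free digits among the first $j$. For any $x$, the condition $|x-x'|\le2^{-j}$ leaves at most four
possibilities for the first $j$ digits of $x'$. So this event has probability at most $4\cdot2^{-n_j}$, and
$$
\int\log_2\frac1{|x-x'|}\,d\mu(x')\le4\sum_{j\ge0}2^{-n_j}=4\Big(2+\sum_iL_i2^{-k_i}\Big)=8+16\lceil A\rceil
$$
for $x\in F_0$. By (\ref{kernel}), $\EE_1(\mu)\le KA$.
\end{proof}

\paragraph{A single resistor.}
No set of positive capacity can have conductance $m/(t+a)$ for all $t$, since this function is bounded. The next lemma shows that the unavoidable
error can be made to grow as slowly as we wish.

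\begin{lemma}\label{resistor}
Let $I=[x_0,x_0+m]$ with $0<m\le2\pi$, let $a>0$ and $0<\gamma\le1$, and let $\psi:(0,\infty)\to(0,\infty)$ be nonincreasing
and unbounded. There is a closed set $P\subseteq I$ with the following properties.
\begin{itemize}
\item[(i)] If $t>0$ and $u$ is Lipschitz on $I\times[0,t]$, with $u\ge1$ on $P\times\{0\}$ and $u=0$ on $I\times\{t\}$, then
$$
\iint_{I\times[0,t]}|\nabla u|^2\ge\frac m{t+a}.
$$
\item[(ii)] For $0<t\le1$, regarding $P$ as a subset of $\TT$,
$$
C_t(P)\le(1+\gamma)^2\,\frac{m+8t}{t+a}+30\,\psi(t).
$$
\end{itemize}
\end{lemma}
\begin{proof}
Choose $t_0>0$ with $1/\psi(t_0)\le a/(4K)$. For a positive integer $N$, put
$$
h=\frac m{2\pi N},\qquad s=\frac{t_0}h,\qquad A=\frac a{4Kh}.
$$
Fix $N$ so large that $A\ge1$, $\tanh s\ge1/(1+\gamma)$ and $8/N\le\gamma$. Let $F_1$ be the set given by Lemma \ref{slow} for
$\eta(\tau)=\min\{A,\,1/(h\psi(h\tau))\}$. By Lemma \ref{basic}(ii),
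$$
D_s(F_1)\le\frac{D_1(F_1)}{\tanh1}\le2KA=\frac a{2h}\le\frac ah\tanh s.
$$
By (a), some set $F=F_1\cap[-x,x]$ has $D_s(F)=(a/h)\tanh s$. Put
$$
R(t)=hM_{t/h}(F)=t+hD_{t/h}(F).
$$
Lemma \ref{basic}(ii) gives $D_\tau(F)\le D_s(F)/\tanh s=a/h$ for all $\tau$. For $t\ge t_0$, Lemma \ref{basic}(i) gives
$hD_{t/h}(F)\ge a/(1+\gamma)$. For $t\le t_0$, the inclusion $F\subseteq F_1$ gives $R(t)\ge h\eta(t/h)=1/\psi(t)$. Thus, for all $t>0$,
\begin{equation}\label{Rbounds}
\frac1{t+a}\le\frac1{R(t)}\le\frac{1+\gamma}{t+a}+\psi(t).
\end{equation}
We take
$$
P=\{x\in I:\ (x-x_0)/h\in F\ (\mathrm{mod}\ 2\pi)\}.
$$
This set consists of $N$ periods, each of length $b=2\pi h=m/N$.

To prove (i), cut $I\times[0,t]$ into $2N$ rectangles of width $\pi h$. Restrict $u$ to one of them, rescale by $1/h$, and extend it by
even reflection in $x$. Since $F=-F$, the result is admissible for $C_{t/h}(F)$. So each rectangle contributes at least
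$C_{t/h}(F)/2=\pi h/R(t)$. The total is at least $m/R(t)\ge m/(t+a)$.

To prove (ii), take a nonnegative admissible function for $C_{t/h}(F)$, with Dirichlet integral $W$. Rescale and translate it to
get a function $v$ on $\RR\times[0,t]$ of period $b$, with $v\ge1$ on $P\times\{0\}$ and Dirichlet integral $W$ per period.
Let $d$ be a multiple of $b$ with $t\le d\le t+b$. Let $\chi(x)$ equal $1$ on $I$, decrease linearly to $0$ on the two adjacent
intervals of length $d$, and vanish elsewhere.

Since $v(x,t)=0$, we have $\int_0^tv^2dy\le t^2\int_0^tv_y^2\,dy$. Over each of the two adjacent intervals, therefore,
$$
\iint|\nabla(\chi v)|^2\le2\left(1+\frac{t^2}{d^2}\right)\iint|\nabla v|^2\le\frac{4dW}b.
$$
So the Dirichlet integral of $\chi v$ is at most $(m+8d)W/b$. The maximum of the translates of $\chi v$ by multiples of $2\pi$ is
admissible for $C_t(P)$, and its Dirichlet integral over the cylinder is no larger. Letting $W\to C_{t/h}(F)=b/R(t)$, we obtain
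$$
C_t(P)\le\frac{m+8t+8b}{R(t)}\le(1+\gamma)\,\frac{m+8t}{R(t)}.
$$
Now use (\ref{Rbounds}), together with $(1+\gamma)(m+8t)\le30$ for $t\le1$.
\end{proof}

The same cut-off, with $v=1-y/t$ and $d=t$, gives the upper bound in
\begin{equation}\label{arc}
\frac{|J|}t\le C_t(J)\le\frac{|J|}t+8\qquad(J\ \mbox{an arc}).
\end{equation}
The lower bound follows from the Cauchy--Schwarz inequality on vertical segments.

\paragraph{Resistors in parallel.}
We now prove Theorem \ref{stieltjes}. We first find a closed set $E_0$ with
\begin{equation}\label{first}
\cpc(E_0)\le\epsilon\qquad\mbox{and}\qquad C_t(E_0)/\varphi(t)\to1\quad\mbox{as}\ t\to0.
\end{equation}
By dominated convergence, $t\varphi(t)\to\sigma(\{0\})$. If this limit is positive, an arc of length $\sigma(\{0\})$ satisfies
(\ref{first}), by (\ref{arc}).

Suppose then that $\sigma(\{0\})=0$. Restricting $\sigma$ to an interval $(0,a_0]$ changes $\varphi$ by a bounded function.
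So we may assume that $\sigma$ is carried by $(0,1]$ and has total mass at most $\ell(\epsilon)$.

For $j\ge0$, divide $(2^{-j-1},2^{-j}]$ into
$$
q_j=\Big\lceil\sqrt{\varphi(2^{-j})}\,\Big\rceil
$$
equal intervals, closed on the right. List those of positive $\sigma$-measure from right to left. There are infinitely
many, since $\varphi$ is unbounded. Let $m_k$ be the measure of the $k$-th interval and $a_k$ its right endpoint. If this interval lies in
$(2^{-j-1},2^{-j}]$, each of its points $a$ satisfies $a\le a_k\le(1+1/q_j)a$. Now $q_j\to\infty$, and any finite number of
intervals contributes a bounded amount to $\varphi$. Hence
$$
\Phi(t):=\sum_{k\ge1}\frac{m_k}{t+a_k}=(1+o(1))\,\varphi(t)\qquad\mbox{as}\ t\to0.
$$
Put $x_k=\sum_{i\ge k}m_i$ and $I_k=[x_{k+1},x_k]$. Let $P_k\subseteq I_k$ be the set given by Lemma \ref{resistor} for $a=a_k$,
$\gamma=1/k$ and $\psi=2^{-k}\sqrt\varphi$. The set
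$$
E_0=\{0\}\cup\bigcup_{k\ge1}P_k
$$
is closed. It lies in an arc of length $x_1\le\ell(\epsilon)$, so $\cpc(E_0)\le\epsilon$. The rectangles $I_k\times[0,t]$ have disjoint
interiors, so Lemma \ref{resistor}(i) gives $C_t(E_0)\ge\Phi(t)$.

For the upper bound, fix $\kappa\in(0,1)$, let $t\le1$, and let $n$ be the number of indices $k$ with $a_k\ge\kappa t$.
Then $E_0\subseteq[0,x_{n+1}]\cup P_1\cup\dots\cup P_n$. By subadditivity, (\ref{arc}) and Lemma \ref{resistor}(ii),
\begin{equation}\label{upper}
C_t(E_0)\le\sum_{k>n}\frac{m_k}t+\sum_{k\le n}\Big(1+\frac1k\Big)^2\frac{m_k}{t+a_k}
+32\sum_{k\le n}\frac t{t+a_k}+30\sqrt{\varphi(t)}+8.
\end{equation}
For $k>n$ we have $1/t\le(1+\kappa)/(t+a_k)$. Also, $(1+1/k)^2\le1+\kappa$ for all but finitely many $k$.
So the first two sums add up to at most $(1+\kappa)\Phi(t)+O_\kappa(1)$. For the third sum, we use $\varphi(\kappa t)\le\varphi(t)/\kappa$:
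$$
\sum_{k\le n}\frac t{t+a_k}\le\sum_{j:\,2^{-j}\ge\kappa t}q_j\,2^{j+1}t
\le\frac4\kappa\left(1+\sqrt{\varphi(t)/\kappa}\right)=o(\varphi(t)).
$$
Thus $\limsup_{t\to0}C_t(E_0)/\varphi(t)\le1+\kappa$. Since $\kappa$ is arbitrary, (\ref{first}) follows.

It remains to adjust the capacity. Choose $a>0$ with $2\pi/(\log2+a)>\epsilon$, which is possible since $\epsilon<c_0$.
Apply Lemma \ref{resistor} with $m=2\pi$, $\gamma=1$ and $\psi=\sqrt\varphi$. We get a closed set $P$ with $\cpc(P)>\epsilon$ and
$C_t(P)=o(\varphi(t))$. By (a), some set
$$
E=E_0\cup(P\cap[-x,x])
$$
has $\cpc(E)=\epsilon$. Since $C_t(E_0)\le C_t(E)\le C_t(E_0)+C_t(P)$, this proves Theorem \ref{stieltjes}.

\paragraph{Proofs of the main theorems.}\mbox{}

\smallskip
\noindent{\bf Proof of Theorem \ref{range}.} Apply Theorem \ref{rangeC} with $s=\log(1/\rho)$, $t=\log(1/r)$ and $M=2\pi/\epsilon$, and note that
$B=2\pi/(M-s+t)$.

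\medskip
\noindent{\bf Proof of Corollary \ref{conjecture}.} Put $\tau=\log_2(1/r)\in(0,1]$. Formula (\ref{exact}) is immediate if $r=1/2$.
If $\delta=0$, then $E=\TT$ by (d), and the formula is again immediate. In the remaining cases, Theorem \ref{range} with $\rho=1/2$ shows that the infimum is
$$
B=\left(\frac1\epsilon-\frac1{c_0}+\frac\tau{c_0}\right)^{-1}=\frac{c_0\epsilon}{\delta+\epsilon\tau}.
$$
Since $\max\{\delta,c_0\tau\}\le\delta+\epsilon\tau\le\delta+c_0\tau$ and $\tau\approx1-r$, we get (\ref{conj}) with absolute constants.
For $\delta>0$, the infimum is smaller than $c_0\epsilon/\delta$ and tends to this value as $r\to1$.
For $r<1/2$ we have $\cpc(E,r)\le\epsilon<c_0\epsilon/\delta$. This proves the last statement.

\medskip
\noindent{\bf Proof of Theorem \ref{rates}.} Let $\cpc(E)=\epsilon$. By Lemma \ref{basic}(i), $C_t(E)$ is decreasing and unbounded, and
$tC_t(E)$ is nondecreasing. If $J$ is an arc with $\cpc(J)=\epsilon$, then Theorem \ref{range} and (\ref{arc}) give
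$tC_t(E)\le tC_t(J)\le\ell(\epsilon)+8t$ for $t<\log2$. This proves (i).

Now let $\varphi$ be an $\epsilon$-rate, and let $m=\lim_{t\to0}t\varphi(t)$. If $\varphi$ is a Stieltjes function, then
$m=\sigma(\{0\})$ and Theorem \ref{stieltjes} applies directly. If $m>0$, apply Theorem \ref{stieltjes} to $m/t$, which is asymptotic to $\varphi$.
If $m=0$, apply it to the function $S$ of Lemma \ref{approx} below. This proves (ii) and (iii).

\medskip
\noindent{\bf A rate that is not attained asymptotically.} Rescaling the variable $y$ gives
$$
tC_t(E)=\inf\iint_{\TT\times[0,1]}\left(t^2u_x^2+u_y^2\right),
$$
where $u$ runs over the admissible functions for $C_1(E)$. So $tC_t(E)$ is a concave function of $t^2$. Define $\varphi$ on $(0,1]$ by
$$
t\varphi(t)=2^{-j}\max\{1,4^jt\}\qquad\mbox{for}\ \tfrac12\le4^jt\le2,\quad j=0,1,2,\dots
$$
This is an $\epsilon$-rate for every $\epsilon$. Suppose that $C_t(E)/\varphi(t)\to1$. Evaluating $2^jtC_t(E)$ at $t=4^{-j}\sqrt\tau$, we would
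get concave functions of $\tau\in[1/4,4]$ converging to $\max\{1,\sqrt\tau\}$. But this limit is not concave.

\medskip
The last step is an elementary approximation lemma. Its two parts are standard in the theories of quasi-concave
functions and of regular variation, and we include the proof for the reader's convenience.

\begin{lemma}\label{approx}
Let $\varphi$ be an $\epsilon$-rate with $t\varphi(t)\to0$ as $t\to0$. There is a Stieltjes function $S$, whose measure is carried by $(0,1]$, such
that $\varphi/2\le S\le2\varphi$ on $(0,1]$. If $\varphi$ is regularly varying at $0$, there is also a Stieltjes function $S$,
with measure carried by $(0,1]$, such that $S(t)/\varphi(t)\to1$ as $t\to0$.
\end{lemma}
\begin{proof}
The two monotonicity conditions make $\varphi$ continuous. Put $L(t)=t\varphi(t)$ and $L(0)=0$, and let $\Lambda$ be the least concave majorant of $L$ on $[0,1]$.
For all $t,b\in(0,1]$ we have $L(t)\le L(b)(1+t/b)$. Hence $L\le\Lambda\le2L$ on $(0,1]$. Being concave and nondecreasing, with $\Lambda(0+)=0$, the
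function $\Lambda$ has the form
$$
\Lambda(t)=\int_{(0,1]}\min\{t,a\}\,d\omega(a)
$$
for a positive measure $\omega$. Take $d\sigma=a\,d\omega$. Since $\frac12\min\{t,a\}\le\frac{ta}{t+a}\le\min\{t,a\}$, the corresponding Stieltjes
function satisfies $\Lambda(t)/2\le tS(t)\le\Lambda(t)$. This proves the first statement.

Suppose now that $\varphi(\lambda t)/\varphi(t)\to\lambda^{-\beta}$. By monotonicity, $0\le\beta\le1$. Potter's bounds
\cite[Theorem 1.5.6]{BGT} say that for each $\kappa>0$ there is $K_\kappa$ with
$$
\frac{\varphi(\lambda t)}{\varphi(t)}\le K_\kappa\,\lambda^{-\beta}\max\{\lambda,1/\lambda\}^\kappa\qquad\mbox{whenever}\ t,\lambda t\in(0,1].
$$
They justify the use of dominated convergence in the two limits below.

If $\beta<1$, take $d\sigma(a)=-a\,d\varphi(a)$ on $(0,1]$. Its mass is $\int_0^1(\varphi(a)-\varphi(1))\,da<\infty$. By Fubini's theorem,
$$
\frac{S(t)}{\varphi(t)}=\int_0^{1/t}\frac{\varphi(\lambda t)-\varphi(1)}{\varphi(t)}\,\frac{d\lambda}{(1+\lambda)^2}
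\longrightarrow\int_0^\infty\frac{\lambda^{-\beta}\,d\lambda}{(1+\lambda)^2}\in(0,\infty),
$$
and it suffices to divide $\sigma$ by this constant. If $\beta=1$, take $d\sigma=dL$ on $(0,1]$. Then
$$
\frac{S(t)}{\varphi(t)}=\frac{L(1)}{(1+t)\varphi(t)}+\int_0^{1/t}\frac{L(\lambda t)}{L(t)}\,\frac{d\lambda}{(1+\lambda)^2}\longrightarrow1,
$$
as required.
\end{proof}

\end{document}
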